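\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\lam}{\lambda}
\newcommand{\kap}{\kappa}
\newcommand{\veps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\no}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\curl}{curl}

\title[Dissipation lengths of forced flows]{Dissipation lengths of forced Navier--Stokes flows -- a moving frame approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

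\begin{document}

\begin{abstract}
We estimate the radius of spatial analyticity and the dissipation length of periodic Navier--Stokes flows forced on finitely many modes. For 2D turbulent flows we raise the known lower bound from $G^{-1/2}$ to $G^{-1/3}$, up to a logarithm, on most of the global attractor; here $G$ is the Grashof number. For general 2D flows we show that $G^{-1/2}$ is the best possible power for the dissipation length, and that the optimal bound in terms of the Kraichnan length is its $3/2$ power. We also prove that the predicted lengths do bound the \emph{local} radius of analyticity at most points. In 3D this holds for the Kolmogorov length with no hypothesis on the spectrum. In 2D turbulence it holds for the Kraichnan length up to a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Dimensional analysis assigns a smallest active length to a turbulent flow. Let $\nu$ be the viscosity, and let $\veps$ and $\eta$ be the mean dissipation rates of energy and enstrophy per unit mass. The lengths of Kolmogorov's 3D theory and of Kraichnan's 2D theory are
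\[
\lam_\veps=(\nu^3/\veps)^{1/4},\qquad \lam_\eta=(\nu^3/\eta)^{1/6},
\]
and the spectrum is expected to decay exponentially beyond the corresponding wavenumber. Since the work of Foias and Temam \cite{ft}, this has been tested by bounding Gevrey norms. Such bounds control the uniform radius of analyticity $\lam_a$. They also control the dissipation length $\lam_d\le\lam_a$, by which we mean the best rate of exponential decay that holds with a prefactor polynomial in the Grashof number $G$; see \eqref{radii}. From now on, the viscosity and the lowest wavenumber are both equal to $1$.

In 2D, Kukavica \cite{kuka}, building on \cite{gk}, proved that
\begin{equation}\label{kuk}
\lam_a\gs G^{-1/2}(\log G)^{-1/4}
\end{equation}
on the global attractor. Biswas, Jolly, Martinez and Titi \cite{bjmt} worked in the Wiener algebra and assumed Kraichnan's power law. Up to logarithms, they obtained
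\begin{equation}\label{old}
\lam_a\gs_p G^{-1/2},\qquad \lam_a\gs_p\lam_\eta^{2}
\end{equation}
with probability $1-p$. The power $G^{-1/3}$ suggested by Kraichnan's theory and by the dimension of the attractor is singled out as the goal both in \cite{bjmt} and in \cite{it}. We know of no earlier improvement of the power $G^{-1/2}$.

In 3D, Doering and Titi \cite{dt} proved $\lam_a\gs\lam_\veps^4$, with $\veps$ replaced by a supremum in time. The arXiv version of \cite{bjmt} states the exponent $59/24$ in place of $4$. However, its proof uses a bilinear estimate with $\sigma=-3/4$ and $\beta=15/59$, whereas that estimate requires $\sigma+\beta\ge0$. The abstract of the published version claims no improvement in 3D. We therefore regard $4$ as the known exponent.

Our first result is that every 2D flow satisfies
\begin{equation}\label{new}
\lam_d\gs_p\max\big\{(G\veps)^{-1/6}(\log G)^{-1/3},\ \lam_\eta^{3/2}(\log G)^{-1/4}\big\}
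\end{equation}
with probability $1-p$. Under the hypotheses of \cite{bjmt}, this improves \eqref{old} to
\[
\lam_d\gs_p G^{-1/3},\qquad \lam_d\gs_p\lam_\eta^{4/3},
\]
again up to logarithms.

One would like to have $\lam_d\gs G^{-1/3}$, or $\lam_d\gs\lam_\eta$, for all flows. Our second result is that both statements are false. There are steady states, forced on the two lowest shells only, with $\lam_\eta\sim G^{-1/3}$ and
\[
\lam_d\ls G^{-1/2}(\log G)^{3/2}.
\]
Thus, for the dissipation length of general flows, the power $1/2$ in \eqref{kuk} and the exponent $3/2$ in \eqref{new} are optimal.

A uniform radius is determined by the worst point of the domain. Our third result concerns the local radius $\rho(u,x)$ at a point $x$ chosen at random. In both dimensions, and without any spectral hypothesis,
\[
\rho(u,x)\gs p^{1/4}\lam_\veps\qquad\text{with probability }1-p.
\]
This is Kolmogorov's length with exponent $1$. For 2D turbulent flows it is Kraichnan's length with exponent $1$, up to a logarithm. What remains open for the uniform radius is listed in Remark \ref{open}.

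Several ingredients are borrowed. That the smallest scale is governed by $\no{\nabla u}_\infty^{-1/2}$, and not by the size of $u$, goes back to Henshaw, Kreiss and Reyna \cite{hkr} and also underlies \cite{kuka}. Related time-averaged bounds appear in \cite{gp}. The second bound in \eqref{new} is an averaged form of this mechanism. The first rests on a De Giorgi-type truncation of the enstrophy balance; compare the Moser iteration for stationary measures in \cite{gsv}. Rescaling along trajectories of a mollified velocity is due to Vasseur \cite{vas}. It was developed in \cite{cv,yang}, where derivatives of each fixed order are bounded for unforced flows. Our third result adds to that method the force and the analytic dependence on the order. Interior analyticity itself is due to Kahane \cite{kah}; see also \cite{bgk}.

\section{Preliminaries}

On $\T^n=(\R/2\pi\mathbb Z)^n$, $n=2,3$, we consider
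\begin{equation}\label{nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=f,\qquad\nabla\cdot u=0.
\end{equation}
Integrals over $\T^n$ are taken with respect to normalized Lebesgue measure $dx$. Let $H$ be the space of real, mean-zero, divergence-free fields in $L^2$. The force $f\in H$ is independent of time, and $\hat f(k)=0$ for $|k|>\bar\kap$. We set $G=\no f_2$ and assume $G\ge2$. The constants $c,C$, and those hidden in $\ls$ and $\sim$, depend only on $\bar\kap$ unless a subscript indicates otherwise.

By a solution we mean a suitable weak solution \cite{ckn}. This is a Leray--Hopf solution, weakly continuous in $H$, for which
\begin{equation}\label{lei}
(\partial_t-\Delta)\tfrac12|u|^2+|\nabla u|^2+\nabla\cdot\big((\tfrac12|u|^2+P)u\big)\le f\cdot u
\end{equation}
holds in distributions. Such solutions exist for all data in $H$, and each stays in a closed ball $\K\subset H$. We give $\K$ the weak topology, which makes it compact and metrizable. Fix a generalized limit $\Lim$ and put
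\[
\avg\Phi=\Lim_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt .
\]
The \emph{time-average measure} of $u$ is the probability measure $\mu$ on $\K$ with $\int\Phi\,d\mu=\avg\Phi$ for all continuous $\Phi$. We define
\[
\veps=\avg{\no{\nabla u}_2^2},\quad\lam_\veps=\veps^{-1/4},\qquad\text{and, if }n=2,\qquad\eta=\avg{\no{\Delta u}_2^2},\quad\lam_\eta=\eta^{-1/6}.
\]

The following facts for $n=2$ are standard; see \cite{fmrt}. Solutions are unique and smooth for $t>0$. The measure $\mu$ is invariant and is carried by the global attractor $\A$, which is compact in every Sobolev space. The identity $\int\Phi\,d\mu=\avg\Phi$ extends to functionals continuous in a Sobolev norm. The vorticity $\w=\curl u$ satisfies
\begin{equation}\label{vort}
\partial_t\w+u\cdot\nabla\w-\Delta\w=g:=\curl f,
\end{equation}
and $\no\w_2\le G$ on $\A$.

We shall often use
\begin{equation}\label{basic}
G\ls\veps\quad(n=2,3),\qquad\veps\le\eta\le G^2\quad(n=2).
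\end{equation}
For the first, pair \eqref{nse} with $f$ and average, as in \cite{df}. This gives $G^2\le CG(\veps^{1/2}+\veps)$, and $G\ge2$. The second follows from Poincar\'e's inequality and $\eta=\avg{(f,-\Delta u)}\le G\eta^{1/2}$.

Let $|u|_\lam=\sum_ke^{\lam|k|}|\hat u(k)|$ be the Gevrey norm over the Wiener algebra. With $\sup\emptyset=0$, set
\begin{equation}\label{radii}
\lam_a(u)=\sup\{\lam\ge0:|u|_\lam<\infty\},\qquad\lam_d(u)=\sup\{\lam\ge0:|u|_\lam\le G^2\}.
\end{equation}
Some restriction on the prefactor is needed, since $\lam_a$ alone does not say at which wavenumber the decay begins. Our results on $\lam_d$ hold equally with $G^K$ in place of $G^2$, for any fixed $K\ge2$.

The \emph{local radius} $\rho(u,x)$ is the supremum of those $r\in(0,1]$ for which $u$ extends holomorphically from $B_r(x)$ to $\{z\in\mathbb C^n:|z-x|<r\}$ and satisfies there
\[
|u(z)-u(x)|\le1/r.
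\]
We write $\rho_*(u)=\inf_x\rho(u,x)$.

\begin{lem}\label{rad}
For $0<r\le1$, the set $\{(u,x):\rho(u,x)\ge r\}$ is closed in $\K\times\T^n$. If $\rho_*(u)\ge r$, then $\lam_a(u)\ge r$, and for $n=2$ also $|u|_{r/2}\le Cr^{-3}$.
\end{lem}

\begin{proof}
If $u\in\K$ and $\rho(u,x)\ge r$, the extension is bounded by $2/r+Cr^{-n/2}\no u_2$. So closedness follows from Montel's theorem.

If $\rho_*(u)\ge r$, the local extensions agree on overlaps, and $|u(x+iy)-u(x)|\le1/r$ for $|y|<r$. Take the $k$th Fourier coefficient in $x$ and let $y\to-rk/|k|$. This gives $|\hat u(k)|\le r^{-1}(e^{r|k|}-1)^{-1}$, and both assertions follow by summation.
\end{proof}

\section{Main Theorems}

We begin with the uniform radius in 2D.

\begin{thm}\label{main}
Let $n=2$ and let $\mu$ be a time-average measure. For $0<r\le1$,
\begin{equation}\label{tail}
\mu\{\rho_*<r\}\le C\min\big\{G\veps\,r^6\log^2(G/r),\ \eta\,r^4\log(G/r)\big\}.
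\end{equation}
Consequently, for $0<p<1$ and $G\ge G_0(p,\bar\kap)$, the bound \eqref{new} holds on a subset of $\A$ of measure at least $1-p$.
\end{thm}

By \eqref{basic}, the right side of \eqref{new} is always at least $G^{-1/2}(\log G)^{-1/4}$. The next theorem shows that this power is attained.

\begin{thm}\label{sharp}
Let $n=2$ and $\bar\kap=\sqrt2$. For every sufficiently large $R$ there are a force with $G\sim R$ and a smooth steady solution $u$ such that $\veps\sim\eta\sim G^2$ and
\begin{equation}\label{lower}
|u|_\lam\ge cG^{-5/2}\exp\big(c\lam\sqrt{G/\log G}\big)\qquad\text{for all }\lam\ge0.
\end{equation}
In particular,
\[
\lam_d(u)\ls G^{-1/2}(\log G)^{3/2}\sim\lam_\eta^{3/2}(\log G)^{3/2}.
\]
\end{thm}

The Dirac mass at a steady state is a time-average measure. Hence no bound $\lam_d\gs_p\lam_\eta^\alpha$ with $\alpha<3/2$, or $\lam_d\gs_pG^{-\beta}$ with $\beta<1/2$, holds for all flows.

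The local radius obeys a better estimate, in both dimensions.

\begin{thm}\label{local}
Let $n=2$ or $3$ and let $\mu$ be a time-average measure. For $0<r\le1$,
\[
(\mu\otimes dx)\{(u,x):\rho(u,x)<r\}\le C(r/\lam_\veps)^4 .
\]
\end{thm}

\subsection{Application to Turbulent Flows}

\subsubsection{3D Turbulence}
Here no power law is needed.

\begin{cor}
Let $n=3$ and $0<p<1$. Then $\rho(u,x)\gs p^{1/4}\lam_\veps$ on a set of $\mu\otimes dx$ measure at least $1-p$. Moreover, $\lam_a(u)\gs p\lam_\veps^4$ on a set of $\mu$ measure at least $1-p$.
\end{cor}

\begin{proof}
The first claim restates Theorem \ref{local}. For the second, let $r\le1/2$. If $\rho(u,x)<r$, then $\rho(u,x')<2r$ whenever $|x'-x|<r$, by the triangle inequality. Hence $r^3\mu\{\rho_*<r\}\le C\veps r^4$. Now take $r=cp/\veps$ and use Lemma \ref{rad}.
\end{proof}

The second claim is the bound of \cite{dt}, with the mean dissipation rate in place of the supremum.

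\subsubsection{2D Turbulence}
Call a 2D flow \emph{turbulent} if
\begin{equation}\label{turb}
\veps\ls G(\log G)^{3/2},\qquad\eta\gs G^{3/2}(\log G)^{-3/2}.
\end{equation}
By \cite{dfj}, these inequalities follow from Kraichnan's power law and the side conditions assumed in \cite{bjmt}. So the next result applies to every flow for which \eqref{old} was proved there.

\begin{cor}\label{2d}
Suppose that \eqref{turb} holds, that $0<p<1$, and that $G\ge G_0(p,\bar\kap)$. On a subset of $\A$ of measure at least $1-p$,
\[
\lam_a\ge\lam_d\gs_pG^{-1/3}(\log G)^{-7/12}\gs\lam_\eta^{4/3}(\log G)^{-11/12}.
\]
On a set of $\mu\otimes dx$ measure at least $1-p$,
\[
\rho(u,x)\gs p^{1/4}\lam_\eta(\log G)^{-5/8}.
\]
\end{cor}

\begin{proof}
Insert the first inequality of \eqref{turb} into Theorems \ref{main} and \ref{local}. The second inequality gives $G^{-1/4}\gs\lam_\eta(\log G)^{-1/4}$.
\end{proof}

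\begin{rmk}\label{open}
Three questions are not settled here.
\begin{enumerate}
\item We do not know whether, for turbulent flows, the uniform exponent $4/3$ can be lowered to $1$. A vortex of amplitude $G^{2/3}$ and diameter $G^{-1/6}$ is compatible with \eqref{turb} and saturates Lemma \ref{trunc}, so further information would be needed.
\item Theorem \ref{sharp} bounds $\lam_d$ from above, but not $\lam_a$. An upper bound for $\lam_a$ would require locating complex singularities; see \cite{clnz} for results on model equations.
\item In 3D we do not improve the exponent $4$ for the uniform radius.
\end{enumerate}
\end{rmk}

\section{Outline of Proofs of Main Theorems}

The lower bounds are proved in a frame that moves with the fluid, as in \cite{vas}. Write $Q_a=B_a\times(-a^2,0)$. Fix a radial function $0\le\varphi\in C_c^\infty(B_1)$ of integral one. For $0<r\le1$, put
\[
u_r(x,t)=\int\varphi(y)u(x+ry,t)\,dy.
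\]
This field is divergence-free and smooth in $x$. By \eqref{nse}, it is Lipschitz in $t$.

Given $x\in\T^n$ and $t>16r^2$, let $X(\tau)$ solve $\dot X=u_r(X,\tau)$ with $X(t)=x$. Then $\ddot X$ is bounded, and for fixed $t,\tau$ the map $x\mapsto X(\tau)$ preserves measure. For $(y,s)\in Q_4$ and $\tau=t+r^2s$, define
\begin{equation}\label{frame}
\begin{aligned}
v(y,s)&=r\big(u(X(\tau)+ry,\tau)-\dot X(\tau)\big),\\
q(y,s)&=r^2P(X(\tau)+ry,\tau)+r^3\big(\ddot X(\tau)-f(X(\tau))\big)\cdot y,\\
F(y,s)&=r^3\big(f(X(\tau)+ry)-f(X(\tau))\big).
\end{aligned}
\end{equation}
By scaling and Galilean invariance, $(v,q)$ satisfies \eqref{nse} and \eqref{lei} in $Q_4$, with the divergence-free force $F$. It is weakly continuous up to $s=0$. Since $\no{\partial^\alpha f}_\infty\le CG\bar\kap^{|\alpha|}$, we have
\begin{equation}\label{fr}
\int\varphi(y)v(y,s)\,dy=0,\qquad\no{\partial_y^\alpha F}_{L^\infty(Q_4)}\le CGr^4|\alpha|!\quad\text{for all }\alpha.
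\end{equation}

In Section \ref{loc} we show that a bound for $v$ on $Q_{1/2}$ gives $\rho(u(t),x)\gs r$. We also show that such a bound follows if $v$ dissipates little energy and $\nabla^2q$ is small; this leads to Theorem \ref{local}. For Theorem \ref{main} we need the bound at every $x$. We obtain it in Section \ref{vo} from a Besov norm of $\w$, whose distribution is estimated by truncation.

Theorem \ref{sharp} is independent of these steps. We perturb a cellular flow and show that the perturbation must vary rapidly. This reflects the layers that form along separatrices, familiar for passive scalars \cite{chi}.

\section{Estimates in the Moving Frame}\label{loc}

The first proposition is a quantitative form of interior analyticity.

\begin{prop}\label{analytic}
For each $A\ge1$ there is $\theta=\theta(A)\in(0,1)$ with the following property. If the functions in \eqref{frame} satisfy $|v|\le A$ and $|\partial^\alpha F|\le A|\alpha|!$ on $Q_{1/2}$ for all $\alpha$, then $\rho(u(t),x)\ge\theta r$.
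\end{prop}

\begin{proof}
Let $\delta\le1/4$ be an absolute constant, chosen below. Replace $v$ by $av(ay,a^2s)$, where $a=\delta/A$, and rescale $q$ and $F$ accordingly. Then $|v|\le\delta$ and $|\partial^\alpha F|\le\delta|\alpha|!$ on $Q_2$. By Serrin's theorem (\cite{ser}; see also \cite[Ch.~13]{lr}), each spatial derivative of $v$ is bounded on $Q_1$. Put
\[
d(y,s)=\min\{1-|y|,\sqrt{1+s}\},\qquad N_m=\max_{|\alpha|=m}\no{d^m\partial^\alpha v}_{L^\infty(Q_1)}<\infty.
\]

Let $|\alpha|=m$. The field $\partial^\alpha v$ solves the Stokes system with force $\partial^\alpha F-\partial^\alpha(v\cdot\nabla v)$. For $\xi\in B_1\times(-1,0]$, let $\sigma=d(\xi)/(m+2)$. On $\xi+Q_\sigma$ we have $|d-d(\xi)|\le\sigma$, so the powers $d^j$ with $j\le m+1$ are comparable to $d(\xi)^j$, uniformly in $m$. Apply Lemma \ref{stokes}, rescaled to this cylinder, together with the Leibniz rule. We obtain
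\[
N_{m+1}\le C(m+2)N_m+\frac C{m+2}\Big(\delta\,m!+\sum_{j=0}^m\binom mjN_jN_{m+1-j}\Big).
\]
Thus $a_m=N_m/m!$ satisfies
\[
a_{m+1}\le C_1(a_m+\delta)+\frac{C_1}{m+1}\sum_{j=0}^ma_ja_{m+1-j},
\]
where $C_1\ge1$ is absolute.

Take $K=4C_1$ and $\delta=1/K$. We claim that $a_m\le\delta K^m$. This holds for $m=0$; suppose that it holds up to $m$. The term $j=0$ contributes at most $a_{m+1}/4$. The other terms of the sum contribute at most $\delta K^{m+1}/4$. Finally, $C_1(a_m+\delta)\le\delta K^{m+1}/2$. The claim follows.

Hence $|\partial^\alpha v|\le\delta(2K)^{|\alpha|}|\alpha|!$ on $Q_{1/2}$, and by weak continuity also at $s=0$. Taylor's series extends $v(\cdot,0)$ to the complex ball $|z|<1/(8K)$, where $|v|\le2\delta\le1/2$. Undoing both rescalings proves the proposition with $\theta=a/(8K)$.
\end{proof}

Next we need the following result of Kwon \cite[Theorem 3.1]{kwon}, with both exponents equal to $3$. There are absolute constants $\delta_*,C_*>0$ with this property. Let $h,F$ be divergence-free fields on $Q_1\subset\R^3\times\R$. Suppose that a divergence-free $w\in L^\infty_sL^2_y\cap L^2_sH^1_y$ and a function $\tilde q$ satisfy, in distributions,
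\begin{equation}\label{pert}
\begin{gathered}
\partial_sw-\Delta w+(w+h)\cdot\nabla w+w\cdot\nabla h+\nabla\tilde q=F,\\
(\partial_s-\Delta)\tfrac12|w|^2+|\nabla w|^2+\nabla\cdot\big(\tfrac12|w|^2(w+h)+\tilde qw\big)+(w\cdot\nabla h)\cdot w\le F\cdot w.
\end{gathered}
\end{equation}
If
\[
\no w_{L^3}+\no{\tilde q}_{L^{3/2}}+\no h_{L^3_sW^{1,\infty}_y}+\no F_{L^{3/2}_sL^\infty_y}\le\delta_*
\]
on $Q_1$, then $|w|\le C_*$ on $Q_{1/2}$.

\begin{prop}\label{reg}
Let $n=3$. There are absolute constants $\delta_0>0$ and $A\ge1$ such that, if
\[
\delta:=\iint_{Q_4}\big(|\nabla v|^2+|\nabla^2q|\big)\,dy\,ds+\no F_{L^\infty(Q_4)}\le\delta_0,
\]
then $|v|\le A$ on $Q_{1/2}$.
\end{prop}

\begin{proof}
We may assume $\delta\le1$. The first step follows \cite{vas}. By \eqref{fr} and the Poincar\'e--Sobolev inequality, on $Q_4$ we have
\[
\no v_{L^2_sL^6_y}\le C\delta^{1/2},\qquad\no{v\cdot\nabla v}_{L^1_sL^{3/2}_y}\le C\delta.
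\]
Testing the equation with $\varphi$ and using \eqref{fr} gives
\[
\int\varphi\nabla q\,dy=\int\varphi\,(F-v\cdot\nabla v+\Delta v)\,dy.
\]
The right side is at most $C\delta^{1/2}$ in $L^1_s$. The Poincar\'e--Sobolev inequality for $W^{1,1}(B_4)\subset L^{3/2}(B_4)$ now yields $\no{\nabla q}_{L^1_sL^{3/2}_y}\le C\delta^{1/2}$.

Let $\chi\in C_c^\infty(B_4\times(-16,1))$ equal $1$ on $Q_3$. Then $(\partial_s-\Delta)(\chi v)$ is at most $C\delta^{1/2}$ in $L^1_sL^{3/2}_y$. By Duhamel's formula, $\chi v$ is at most $C\delta^{1/2}$ in $L^\infty_sL^{3/2}_y$. Since $\no v_{L^3_y}^3\le\no v_{L^{3/2}_y}\no v_{L^6_y}^2$, we conclude that
\[
\no v_{L^3(Q_3)}\le C\delta^{1/2}.
\]

The pressure is known to be small only in $L^1$ in time. We therefore absorb its harmonic part into the velocity, an idea of Wolf \cite{wolf}. Put
\[
q_0=(-\Delta)^{-1}\partial_i\partial_j(1_{B_3}v_iv_j),\qquad q_1=q-q_0,\qquad h(y,s)=-\int_{-9}^s\nabla q_1(y,s')\,ds'.
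\]
By the Calder\'on--Zygmund inequality, $\no{q_0}_{L^{3/2}(Q_3)}\le C\delta$. Since $\nabla\cdot F=0$, the function $q_1$ is harmonic in $B_3$. After subtraction of a function of time, it is at most $C\delta^{1/2}$ in $L^1(Q_3)$. Interior estimates for harmonic functions give
\[
\no h_{L^\infty_sW^{1,\infty}_y(Q_2)}\le C\delta^{1/2}.
\]

As a harmonic gradient, $h$ solves the unforced Navier--Stokes system with pressure $q_1-|h|^2/2$. It is smooth in $y$ and absolutely continuous in $s$. Hence the balance laws for $|h|^2/2$ and for $v\cdot h$ hold with equality. Add the first to the local energy inequality for $v$, and subtract the second. This shows that $w=v-h$ and $\tilde q=q_0+|h|^2/2$ satisfy \eqref{pert}. If $\delta_0$ is small, Kwon's theorem applies and bounds $w$, and hence $v$, on $Q_{1/2}$.
\end{proof}

\section{Estimating the Vorticity}\label{vo}

In this section $n=2$. Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley projections, and let
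\[
\no\w_\B=\sum_j\no{\Delta_j\w}_\infty
\]
be the norm of $B^0_{\infty,1}$. Recall that $\no{\nabla u}_\infty\le C\no\w_\B$.

\begin{prop}\label{det}
There are $c_0,c_1\in(0,1)$ such that every smooth solution with $\no{\w(0)}_\B+G^{1/2}\le M$ satisfies
\[
\rho_*(u(T^*))\ge c_1M^{-1/2},\qquad T^*=c_0/M.
\]
\end{prop}

\begin{proof}
We use the commutator estimate \cite[Lemma 2.100]{bcd}, which for divergence-free $u$ gives
\[
\sum_j\no{[\Delta_j,u\cdot\nabla]\w}_\infty\le C\no{\nabla u}_\infty\no\w_\B.
\]
Apply $\Delta_j$ to \eqref{vort}, use the maximum principle, and sum over $j$. This gives
\[
\no{\w(t)}_\B\le\no{\w(0)}_\B+C\int_0^t\big(\no\w_\B^2+G\big)\,ds.
\]
Since $G\le M^2$, we have $\no{\w(t)}_\B\le2M$ on $[0,T^*]$ if $c_0$ is small.

Now use \eqref{frame} with $t=T^*$, $r^2=T^*/17$ and arbitrary $x$. Then $Gr^4\le1$, and on $Q_4$
\[
|v|\le Cr^2\sup_{[0,T^*]}\no{\nabla u}_\infty\le C.
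\]
Proposition \ref{analytic} completes the proof.
\end{proof}

The gain over \eqref{old} comes from the next lemma. It shows that, when the mean enstrophy is small, little enstrophy can be dissipated where the vorticity is large. For $\gamma\ge0$, let
\[
\w_\gamma=\operatorname{sgn}(\w)\,(|\w|-\gamma)_+ .
\]

\begin{lem}\label{trunc}
For $\gamma>0$ we have $\avg{\no{\nabla\w_\gamma}_2^2}\le CG\veps/\gamma$. Moreover, $\avg{\no{\Delta\w}_2^2}\le CG^4$.
\end{lem}

\begin{proof}
Multiply \eqref{vort} by $\w_\gamma$ and integrate. The transport term vanishes, and $\nabla\w_\gamma=1_{\{|\w|>\gamma\}}\nabla\w$. Using $(|\w|-\gamma)_+\le\w^2/(4\gamma)$, we get
\[
\frac12\frac d{dt}\no{\w_\gamma}_2^2+\no{\nabla\w_\gamma}_2^2=\int g\,\w_\gamma\,dx\le\frac{\no g_\infty}{4\gamma}\no\w_2^2.
\]
Averaging proves the first bound, since $\no g_\infty\le CG$ and $\avg{\no\w_2^2}=\veps$.

For the second, multiply \eqref{vort} by $-\Delta\w$. On $\A$, Ladyzhenskaya's inequality gives
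\begin{align*}
\frac12\frac d{dt}\no{\nabla\w}_2^2+\no{\Delta\w}_2^2&\le\no{\nabla u}_2\no{\nabla\w}_4^2+\no g_2\no{\Delta\w}_2\\
&\le CG(\no{\nabla\w}_2+1)\no{\Delta\w}_2.
\end{align*}
Integrate against the invariant measure $\mu$ and use $\eta\le G^2$.
\end{proof}

\begin{lem}\label{bes}
For $M\ge1$,
\[
\mu\{\no\w_\B>M/2\}\le C\min\big\{G\veps M^{-3}\log^2(GM),\ \eta M^{-2}\log(GM)\big\}.
\]
\end{lem}

\begin{proof}
Let $J=\lceil\log_2(G^2M)\rceil$. Since $|\w-\w_\gamma|\le\gamma$, the mean of $\w_\gamma$ is at most $\gamma$ in absolute value. So $\w$ is the sum of a function bounded by $2\gamma$ and the mean-zero part of $\w_\gamma$. In two dimensions, $\no{\Delta_jh}_\infty\le C\no{\nabla\Delta_jh}_2$ for mean-zero $h$. Use this decomposition and the Cauchy--Schwarz inequality for $j\le J$, and use $\no{\Delta_j\w}_\infty\le C2^{-j}\no{\Delta\w}_2$ for $j>J$. The result is
\[
\no\w_\B\le C_2\big(J\gamma+J^{1/2}\no{\nabla\w_\gamma}_2+2^{-J}\no{\Delta\w}_2\big).
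\]
If $0\le\gamma\le M/(6C_2J)$, Chebyshev's inequality and Lemma \ref{trunc} give
\[
\mu\{\no\w_\B>M/2\}\le CJM^{-2}\avg{\no{\nabla\w_\gamma}_2^2}+CM^{-4}.
\]
The choice $\gamma=M/(6C_2J)$ gives the first bound, and $\gamma=0$ gives the second. In both cases $M^{-4}$ is absorbed by means of \eqref{basic}.
\end{proof}

\section{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=(c_1/r)^2$. If $M<2G^{1/2}$, then $r^4\gs1/G$, and \eqref{tail} is trivial by \eqref{basic}. Otherwise, Proposition \ref{det} shows that every point of $\A$ with $\no\w_\B\le M/2$ lies in $\{\rho_*\ge r\}$ after time $T^*$. Since $\mu$ is invariant,
\[
\mu\{\rho_*<r\}\le\mu\{\no\w_\B>M/2\},
\]
and \eqref{tail} follows from Lemma \ref{bes}.

Now let $r$ be the maximum in \eqref{new} multiplied by a small constant $c(p,\bar\kap)$. For large $G$, \eqref{basic} gives $G^{-3/5}\le r\le1$. Hence $\log(G/r)\le2\log G$, and $\mu\{\rho_*<r\}\le p$. Where $\rho_*\ge r$, Lemma \ref{rad} gives $|u|_{r/2}\le CG^{9/5}\le G^2$. Thus $\lam_d\ge r/2$ there.
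\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$ and $\Psi=\sin x_1\sin x_2$. Let $\Pi$ be the projection onto the modes $|k|\ge2$. Call $h$ even if $h(-x)=h(x)$. The bracket of two even functions is even.

\emph{Step 1: the steady state.} We prescribe the low modes of the stream function, solve for the high modes as in \cite{ft77}, and then read off the force. Let $R\ge1$ and
\[
\psi=R\Psi+\phi,\qquad\phi=R^{-1}\cos x_1+\phi_1,
\]
where $\phi_1=\Pi\phi_1$ is real and even. Since $(\Delta+2)\Psi=0$,
\[
\zeta:=(\Delta+2)\psi=(\Delta+2)\phi=R^{-1}\cos x_1+\zeta_1,\qquad\zeta_1=(\Delta+2)\phi_1.
\]
Note that $\{\psi,\Delta\psi\}=\{\psi,\zeta\}$. We solve
\begin{equation}\label{high}
\Pi\{\psi,\zeta\}-\Delta^2\phi_1=0
\end{equation}
for $\zeta_1$, using the energy--enstrophy cancellation familiar from \cite{mar}.

Let $Y=\no{\nabla\zeta_1}_2$. Then $\no{\zeta_1}_2\le Y/2$ and $\no{\partial_2\psi}_2\le(R+Y)/2$. Since $\int\{\psi,\zeta_1\}\zeta_1\,dx=0$, the inner product of the left side of \eqref{high} with $\zeta_1$ is
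\[
\sum_{|k|\ge2}\frac{|k|^4}{|k|^2-2}|\hat\zeta_1(k)|^2+\frac1R\int\partial_2\psi\,\sin x_1\,\zeta_1\,dx\ \ge\ Y^2-\frac{(R+Y)Y}{4R}.
\]
This is positive when $Y=1$. By Brouwer's theorem, each Galerkin approximation of \eqref{high} has an even solution with $Y\le1$. The corresponding $\psi$ are bounded in $H^3$, so we may pass to the limit. We obtain a solution of \eqref{high}, smooth by elliptic regularity, with
\begin{equation}\label{apr}
\no{\nabla\zeta}_2\le2,\qquad\no{\nabla\phi}_\infty\le C\no\phi_{H^3}\le C.
\end{equation}

Put $g=\{\psi,\zeta\}-\Delta^2\psi$. This function is even, has mean zero, and satisfies $\Pi g=0$. With $\nabla^\perp=(-\partial_2,\partial_1)$, the field $u=\nabla^\perp\psi$ is therefore a steady solution of \eqref{nse} for the force $f=\nabla^\perp\Delta^{-1}g$, which has $\bar\kap=\sqrt2$. By \eqref{apr}, the finitely many Fourier coefficients of $g$ are $O(R)$. As in \eqref{basic}, it follows that
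\[
R^2/2\le\veps\le\eta\le G^2\le CR^2.
\]

\emph{Step 2: the saddle points.} Let $x_\pi=(\pi,\pi)$ and $h^\pm=\frac12\big(h\pm h(\cdot+x_\pi)\big)$. Thus $h^-$ consists of the modes with $k_1+k_2$ odd. We have $\Psi^-=0$, and $g^-=a\cos x_1+b\cos x_2$ for some $a,b\in\R$. The definition of $g$ gives
\[
R\{\Psi,\zeta^-\}=g^-+E,\qquad E=\Delta^2\phi^--\{\phi^+,\zeta^-\}-\{\phi^-,\zeta^+\}.
\]
Since $\nabla\Psi$ vanishes at $(0,0)$ and at $(0,\pi)$, we get $|a\pm b|\le\no E_\infty$. Hence $\no{g^-}_\infty=|a|+|b|\le\no E_\infty$, and
\begin{equation}\label{sad}
R\,\no{\{\Psi,\zeta^-\}}_\infty\le2\no E_\infty.
\end{equation}

\emph{Step 3: the high modes.} Let $\kap\ge4$, and suppose that
\begin{equation}\label{small}
\sum_{|k|>\kap}|k|^2|\hat\zeta(k)|\le1/R.
\end{equation}
Put $m=\no{\zeta^-}_\infty$. Then $m\ge|\hat\zeta(1,0)|=1/(2R)$, so the sum in \eqref{small} is at most $2m$. Bernstein's inequality, with a smooth cutoff equal to $1$ on $|k|\le\kap$, gives
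\[
\no{\nabla\zeta^-}_\infty\le C\kap m,\qquad\no{\nabla^2\zeta^-}_\infty\le C\kap^2m.
\]
By \eqref{apr}, \eqref{small} and the Cauchy--Schwarz inequality, $\no{\nabla\zeta^+}_\infty\le C\kap$. The operator $\Delta+2$ is invertible on the modes with $k_1+k_2$ odd, so
\[
\no{\phi^-}_{W^{1,\infty}}\le C\no{\phi^-}_{W^{2,4}}\le Cm.
\]
Finally, $\Delta^2\phi^-=\Delta\zeta^--2\zeta^-+4\phi^-$. Together with \eqref{apr}, these bounds give $\no E_\infty\le C\kap^2m$.

Since $\zeta^-$ is even, $\zeta^-(x_\pi-x)=-\zeta^-(x)$. Thus Lemma \ref{orbit} and \eqref{sad} yield, for $0<\sigma\le1/2$,
\[
m\le C\log(1/\sigma)\,\kap^2m/R+C\sigma\kap m.
\]
Choose $\sigma=c/\kap$ so that the last term is at most $m/2$. As $m>0$, we conclude that $R\le C\kap^2\log\kap$.

\emph{Step 4: conclusion.} By Step 3, \eqref{small} fails for $\kap=c\sqrt{R/\log R}$ when $c$ is small and $R$ is large. For $|k|\ge2$ we have $|\hat\zeta(k)|\le|k||\hat u(k)|$. Therefore
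\[
\sum_{|k|>\kap}|k|^3|\hat u(k)|>1/R.
\]
If $\lam\kap\ge3$, then $|k|^3e^{-\lam|k|}\le\kap^3e^{-\lam\kap}$ for $|k|>\kap$. Hence
\[
|u|_\lam\ge R^{-1}\kap^{-3}e^{\lam\kap}\ge R^{-5/2}e^{\lam\kap}.
\]
If $\lam\kap<3$, the same bound follows from $|u|_\lam\ge\no u_2\ge R/\sqrt2$. This proves \eqref{lower}, and the bound for $\lam_d$ follows from \eqref{radii}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We first show that
\begin{equation}\label{time}
\Lim_{T\to\infty}\frac1T\int_0^T\big|\{x:\rho(u(t),x)<r\}\big|\,dt\le C\veps r^4,\qquad0<r\le1.
\end{equation}
A 2D solution may be regarded as a 3D solution independent of $x_3$, with the same $\veps$ and $G$. So we may assume $n=3$. The div-curl estimate of \cite{clms} gives
\[
\no{\nabla^2P}_1\le C\no{\nabla u}_2^2;
\]
see \cite{yang} for its use on the torus.

For $t>16r^2$, let $D(x,t)=\iint_{Q_4}(|\nabla v|^2+|\nabla^2q|)\,dy\,ds$, with $v,q$ as in \eqref{frame}. The maps $x\mapsto X(\tau)+ry$ preserve measure, so
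\[
\int_{\T^3}D(x,t)\,dx\le Cr^4\int_{-16}^0\no{\nabla u(t+r^2s)}_2^2\,ds.
\]
Suppose that $Gr^4\le c$, with $c$ small. By \eqref{fr} and Propositions \ref{reg} and \ref{analytic}, $D(x,t)\le\delta_0/2$ implies $\rho(u(t),x)\ge\theta r$, where $\theta$ is absolute. Chebyshev's inequality in $x$, followed by averaging in $t$, gives \eqref{time} with $\theta r$ in place of $r$. This proves \eqref{time} whenever $Gr^4\le c\theta^4$. For larger $r$ it is trivial, since $G\ls\veps$.

By Lemma \ref{rad}, the set $\{\rho<r\}$ is open in $\K\times\T^n$. Its indicator is therefore an increasing limit of continuous functions $\Phi_j\ge0$. Each map $u\mapsto\int\Phi_j(u,x)\,dx$ is continuous on $\K$. So the definition of $\mu$ and \eqref{time} give
\[
\iint\Phi_j\,dx\,d\mu\le C\veps r^4.
\]
Monotone convergence completes the proof.
\end{proof}

\section{Appendix}

The first lemma is standard, and the proof is Serrin's argument \cite{ser}.

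\begin{lem}\label{stokes}
Let $w,F\in L^\infty(Q_1)$ satisfy $\partial_sw-\Delta w+\nabla q=F$ and $\nabla\cdot w=0$, for some distribution $q$. Then
\[
\no{\nabla w}_{L^\infty(Q_{1/2})}\le C\big(\no w_{L^\infty(Q_1)}+\no F_{L^\infty(Q_1)}\big).
\]
\end{lem}

\begin{proof}
Let $w_1$ be the space-time convolution of $1_{Q_1}F$ with the Oseen kernel $\Gamma$. For $j=0,1$ we have $|\nabla^j\Gamma(y,s)|\le C(|y|+\sqrt s)^{-n-j}$, which is locally integrable. Hence $|w_1|+|\nabla w_1|\le C\no F_\infty$ on $Q_1$.

Let $w_2=w-w_1$. Its curl solves the heat equation in $Q_1$, and consists of first derivatives of the bounded field $w_2$. Interior estimates for the heat equation give $|\nabla\curl w_2|\le C\no{w_2}_{L^\infty(Q_1)}$ on $Q_{3/4}$. Since $w_2$ is divergence-free, $\Delta w_2$ obeys the same bound. Now apply the interior gradient estimate for Poisson's equation at each time.
\end{proof}

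The second lemma inverts transport by the cellular flow, at the cost of a logarithm.

\begin{lem}\label{orbit}
Let $h\in C^1(\T^2)$ satisfy $h(x_\pi-x)=-h(x)$. For $0<\sigma\le1/2$,
\[
\no h_\infty\le C\log(1/\sigma)\no{\{\Psi,h\}}_\infty+C\sigma\no{\nabla h}_\infty.
\]
\end{lem}

\begin{proof}
The lines $x_i\in\pi\mathbb Z$ divide $\T^2$ into four cells. In each cell, $x\mapsto x_\pi-x$ is the reflection through the center, and $h$ vanishes at that center. For $0<\beta<1$, the part of $\{|\Psi|=\beta\}$ in a cell is a single closed orbit of $\dot x=\nabla^\perp\Psi$, invariant under this reflection. On it, $\dot x_1^2=\sin^2x_1-\beta^2$, so its period is
\[
4\int_0^{\pi/2}\frac{dt}{\sqrt{1-(1-\beta^2)\sin^2t}}\le C\log(2/\beta).
\]
Integrating $\frac d{dt}h=\{\Psi,h\}$ from $x$ to $x_\pi-x$ gives
\[
2|h(x)|\le C\log(2/|\Psi(x)|)\,\no{\{\Psi,h\}}_\infty.
\]
Every point of $\T^2$ is within $2\sigma$ of a point where $|\Psi|\ge c\sigma^2$, and the lemma follows.
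\end{proof}

\begin{thebibliography}{99}

\bibitem{bcd} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{bjmt} A.~Biswas, M.~S.~Jolly, V.~R.~Martinez, and E.~S.~Titi. Dissipation length scale estimates for turbulent flows: a Wiener algebra approach. \emph{J. Nonlinear Sci.}, 24:441--471, 2014. Preprint version: arXiv:1310.3496, October 2013.

\bibitem{bgk} Z.~Bradshaw, Z.~Gruji\'c, and I.~Kukavica. Local analyticity radii of solutions to the 3D Navier--Stokes equations with locally analytic forcing. \emph{J. Differential Equations}, 259:3955--3975, 2015.

\bibitem{ckn} L.~Caffarelli, R.~Kohn, and L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 35:771--831, 1982.

\bibitem{clnz} K.~Chen, H.~Li, Q.-H.~Nguyen, and P.~Zhang. Failure of analyticity-radius growth in energy-canceling fluid models. arXiv:2609.05023, 2026.

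\bibitem{chi} S.~Childress. Alpha-effect in flux ropes and sheets. \emph{Phys. Earth Planet. Inter.}, 20:172--180, 1979.

\bibitem{cv} K.~Choi and A.~Vasseur. Estimates on fractional higher derivatives of weak solutions for the Navier--Stokes equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 31:899--945, 2014.

\bibitem{clms} R.~Coifman, P.-L.~Lions, Y.~Meyer, and S.~Semmes. Compensated compactness and Hardy spaces. \emph{J. Math. Pures Appl.}, 72:247--286, 1993.

\bibitem{dfj} R.~Dascaliuc, C.~Foias, and M.~S.~Jolly. Some specific mathematical constraints on 2D turbulence. \emph{Physica D}, 237:3020--3029, 2008.

\bibitem{df} C.~R.~Doering and C.~Foias. Energy dissipation in body-forced turbulence. \emph{J. Fluid Mech.}, 467:289--306, 2002.

\bibitem{dt} C.~R.~Doering and E.~S.~Titi. Exponential decay rate of the power spectrum for solutions of the Navier--Stokes equations. \emph{Phys. Fluids}, 7:1384--1390, 1995.

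\bibitem{fmrt} C.~Foias, O.~Manley, R.~Rosa, and R.~Temam. \emph{Navier--Stokes Equations and Turbulence}. Cambridge University Press, 2001.

\bibitem{ft77} C.~Foias and R.~Temam. Structure of the set of stationary solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 30:149--164, 1977.

\bibitem{ft} C.~Foias and R.~Temam. Gevrey class regularity for the solutions of the Navier--Stokes equations. \emph{J. Funct. Anal.}, 87:359--369, 1989.

\bibitem{gp} J.~D.~Gibbon and G.~A.~Pavliotis. Estimates for the two-dimensional Navier--Stokes equations in terms of the Reynolds number. \emph{J. Math. Phys.}, 48:065202, 2007.

\bibitem{gsv} N.~Glatt-Holtz, V.~\v Sver\'ak, and V.~Vicol. On inviscid limits for the stochastic Navier--Stokes equations and related models. \emph{Arch. Ration. Mech. Anal.}, 217:619--649, 2015.

\bibitem{gk} Z.~Gruji\'c and I.~Kukavica. Space analyticity for the Navier--Stokes and related equations with initial data in $L^p$. \emph{J. Funct. Anal.}, 152:447--466, 1998.

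\bibitem{hkr} W.~D.~Henshaw, H.-O.~Kreiss, and L.~G.~Reyna. Smallest scale estimates for the Navier--Stokes equations for incompressible fluids. \emph{Arch. Ration. Mech. Anal.}, 112:21--44, 1990.

\bibitem{it} A.~A.~Ilyin and E.~S.~Titi. On the domain of analyticity and small scales for the solutions of the damped-driven 2D Navier--Stokes equations. arXiv:math/0701530, 2007.

\bibitem{kah} C.~Kahane. On the spatial analyticity of solutions of the Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.}, 35:386--405, 1969.

\bibitem{kuka} I.~Kukavica. On the dissipative scale for the Navier--Stokes equation. \emph{Indiana Univ. Math. J.}, 47:1129--1154, 1998.

\bibitem{kwon} H.~Kwon. The role of the pressure in the regularity theory for the Navier--Stokes equations. \emph{J. Differential Equations}, 357:1--31, 2023. Numbering as in arXiv:2104.03160.

\bibitem{lr} P.~G.~Lemari\'e-Rieusset. \emph{The Navier--Stokes Problem in the 21st Century}. CRC Press, 2016.

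\bibitem{mar} C.~Marchioro. An example of absence of turbulence for any Reynolds number. \emph{Comm. Math. Phys.}, 105:99--106, 1986.

\bibitem{ser} J.~Serrin. On the interior regularity of weak solutions of the Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.}, 9:187--195, 1962.

\bibitem{vas} A.~Vasseur. Higher derivatives estimate for the 3D Navier--Stokes equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:1189--1204, 2010.

\bibitem{wolf} J.~Wolf. On the local regularity of suitable weak solutions to the generalized Navier--Stokes equations. \emph{Ann. Univ. Ferrara}, 61:149--171, 2015.

\bibitem{yang} J.~Yang. Vorticity interior trace estimates and higher derivative estimates via blow-up method. arXiv:2308.09350.

\end{thebibliography}

\end{document}
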